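# Regret Matching⁺: Private Information and Fast Convergence in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

CFR⁺, which runs Regret Matching⁺ (RM⁺) at every information set, solves poker games far faster than its $O(1/\sqrt T)$ guarantee suggests. Better rates have so far been obtained by changing the algorithm. We show that the unmodified algorithm is fast when the players have diffuse private information. Suppose a zero-sum extensive-form game has an equilibrium at which at most a $\kappa s+\rho$ fraction of private types is within $s$ of indifference. Then CFR⁺ has regret $O(\kappa+\rho\sqrt T)$, whatever the number of types. If $\rho=0$ and a nondegeneracy condition holds, the duality gap of the *current* strategies is $O(1/t^2)$, and this rate is tight. Both hypotheses hold in every finite zero-sum game after an arbitrarily small private payoff perturbation. We also prove constant regret for CFR⁺ in von Neumann's poker, and $O(\log^2T)$ regret for vanilla CFR in every perturbed multiplayer general-sum game.

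## 1 Introduction

Counterfactual Regret Minimization (CFR) [26] solves a sequential game by placing a copy of regret matching [12] at each information set. Its variant CFR⁺ [23, 24] uses RM⁺, alternating updates and linear averaging, and was used to essentially solve heads-up limit Texas hold'em [2]. Its guarantee is a duality gap of $O(1/\sqrt T)$ [4]. In poker it converges much faster, its current strategy is itself close to equilibrium [2], and quadratic averaging improves on linear averaging [3].

Farina, Grand-Clément, Kroer, Lee and Luo [7] showed that RM⁺ can be unstable. They also found a $3\times3$ game on which its empirical rate is $T^{-1/2}$. They obtained faster rates by stabilizing the algorithm, and asked what can be achieved without doing so. Later work gave parameter-free predictive variants with rate $O(1/T)$ [21, 22, 25], one of which converges linearly in the last iterate in matrix games [17]. Other algorithms now have constant regret in general games [18]. For RM⁺ and CFR⁺ themselves, positive results concern potential games [1, 6], matrix games with a strict equilibrium [5], and games with an added regularizer [20]. For alternating RM⁺ in general zero-sum games, the known rate is still $O(1/\sqrt T)$ [21].

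We study a feature that poker has and a $3\times3$ matrix lacks: each player holds one of many private hands. A hand that is nearly indifferent between two actions may be updated erratically. However, the opponent responds only to the average over hands, and this average is stable if few hands are nearly indifferent. Our **main contributions** are the following.

1. We prove that CFR⁺ has a *variance bound*. Against any utility sequence, its regret is controlled by the squared distances of the utilities from any one fixed vector (Theorem 3.1). No prediction, step size or positive initialization is involved.

2. We deduce regret $O(\kappa+\rho\sqrt T)$ in zero-sum games under a margin condition, with or without alternation (Theorem 4.2). With alternation, a margin for one player suffices if that player moves once (Theorem 4.3). This gives an $O(1/T)$ rate in von Neumann's poker.

3. For $\rho=0$ and a nondegenerate run, we show that the last iterate has gap $O(1/t^2)$ (Theorem 4.6). Uniform, linear and quadratic averaging then give $O(1/T)$, $O(\log T/T^2)$ and $O(1/T^2)$. All four rates are tight (Proposition 4.7). Thus the theory reproduces the three empirical observations above.

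4. We show that these rates hold in *every* finite zero-sum game with perfect recall once the players receive arbitrarily small private shocks (Theorem 5.1). In the same model, vanilla CFR has $O(\log^2T)$ regret in every multiplayer general-sum game (Theorem 5.3).

Several ingredients are borrowed. Variance bounds originate with Hazan and Kale [13] and margin conditions with Mammen and Tsybakov [19]. Combining the two through a self-bounding inequality is familiar from online learning [10]. Private shocks are due to Harsanyi [11], and they are known to make fictitious play converge [14]. The one-step facts in Lemma A.1 are essentially known: improvement is from [4], monotonicity of the regret norm from [1], and the link between the two from [6, 16]. To our knowledge, the variance bound for CFR⁺ and the rates above are new.

## 2 Preliminaries

**Notation.** We write $[\cdot]^+$ for the coordinatewise positive part, $\mathbf 1$ for the all-ones vector, $\mathbb 1\{\cdot\}$ for an indicator, and $\operatorname{osc}(v)=\max v-\min v$.

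**Decision Trees.** A decision tree is a finite set of decision points $j$, each with an action set $A_j$ of size between $2$ and $d$. A *sequence* is a pair $ja$ with $a\in A_j$, or the empty sequence $\varnothing$. Each $j$ has a parent sequence $\operatorname{par}(j)$, and $k\succ j$ means that $k$ lies strictly below $j$. There are at most $n$ decision points in total, and at most $D$ on any path. A behavioral strategy $b=(b_j)$ has sequence form $q$, where $q_\varnothing=1$ and $q_{ja}=q_{\operatorname{par}(j)}b_j(a)$.

Given a utility vector $u$ indexed by sequences, the counterfactual values and regrets of $b$ are
$$v_j(a)=u_{ja}+\sum_{k:\operatorname{par}(k)=ja}\langle b_k,v_k\rangle,\qquad r_j=v_j-\langle b_j,v_j\rangle\mathbf 1 .$$
Expanding $r_j$ and cancelling terms gives the standard decomposition [8, 26]: for every sequence-form strategy $\hat q$,
$$\langle \hat q-q,u\rangle=\sum_{j,a}\hat q_{ja}\,r_j(a).\tag{1}$$

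The *optimal values* for $u$ are $v_j^*(a)=u_{ja}+\sum_{k:\operatorname{par}(k)=ja}\max v_k^*$. Let $a_j^*$ be the first maximizer of $v_j^*$, and set
$$\Delta_j(a)=\max v_j^*-v_j^*(a),\qquad \gamma(u)=\min_j\min_{a\ne a_j^*}\Delta_j(a).$$
Distinct actions at $j$ lead to disjoint subtrees, so $\operatorname{osc}(v_j)$ and $\operatorname{osc}(v_j^*)$ are at most $\|u\|_1$.

**CFR⁺.** At each decision point, CFR⁺ starts from $R_j^1=0$ and sets
$$b_j^t=R_j^t/\|R_j^t\|_1,\qquad R_j^{t+1}=[R_j^t+r_j^t]^+ .$$
Here $b_j^t$ is uniform if $R_j^t=0$, and $r_j^t$ is computed from $b^t$ and $u^t$. We write $M_j^t=\|R_j^t\|_2$. Since $r_j^t\le R_j^{t+1}-R_j^t$, identity (1) and summation by parts give, for weights $0\le w_1\le\dots\le w_T$,
$$\sum_{t=1}^Tw_t\langle\hat q-q^t,u^t\rangle\le w_T\sum_jM_j^{T+1}.\tag{2}$$
The regret is the maximum of the left side over $\hat q$ when all weights are $1$. *Vanilla CFR* instead uses $R_j^{t+1}=R_j^t+r_j^t$ and plays proportionally to $[R_j^t]^+$.

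**Zero-Sum Games with Private Types.** Player $i\in\{1,2\}$ has a type in a probability space $(\Theta_i,\mu_i)$. Each type faces a decision tree from a fixed finite list, and $n,d,D$ are common bounds for these trees. In poker, the type is the hand and the tree describes the betting and the public cards. Strategies $x$ and $y$ measurably assign a sequence-form strategy to each type. Player 1 maximizes, and player 2 minimizes,
$$U(x,y)=\iint\langle x(\theta),K(\theta,\omega)\,y(\omega)\rangle\,d\mu_1(\theta)\,d\mu_2(\omega).$$
The bounded measurable matrix $K$ contains the payoffs, the chance probabilities and any correlation between the types. We scale it so that the absolute values of its entries sum to at most $1$. This does not change the strategies of CFR⁺. Every finite two-player zero-sum game with perfect recall has this form.

An equilibrium $(x^*,y^*)$ exists by Sion's minimax theorem in the weak $L^2$ topology. The duality gap is $\operatorname{gap}(x,y)=\max_{\hat x}U(\hat x,y)-\min_{\hat y}U(x,\hat y)$.

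**Self-Play.** The utility vectors are $u_1(y)(\theta)=\int Ky\,d\mu_2$ and $u_2(x)(\omega)=-\int K^\top x\,d\mu_1$. In round $t$, every type of player 1 runs CFR⁺ on $u_1(y^t)$, and every type of player 2 runs it on $u_2(x^{t+\alpha})$. Updates are simultaneous for $\alpha=0$ and alternating for $\alpha=1$. With finitely many types this is the usual algorithm, because RM⁺ is unaffected by the constant factor $\mu_i(\theta)$.

A player's regret is the average regret of its types. Following [4], the averaged strategies are
$$\bar x^T=\frac{\sum_{t\le T}w_tx^{t+\alpha}}{\sum_{t\le T} w_t},\qquad \bar y^T=\frac{\sum_{t\le T}w_ty^t}{\sum_{t\le T} w_t}.$$

## 3 A Variance Bound for (Counterfactual) Regret Matching⁺

We first show that CFR⁺ pays only for fluctuations of the utilities around a fixed vector.

**Theorem 3.1.** *For all utility vectors $u^1,\dots,u^T$ and every vector $u$, CFR⁺ satisfies*
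$$\sum_jM_j^{T+1}\le n(9d)^D\Bigg(\|u\|_1+\sqrt{\sum_{t=1}^T\|u^t-u\|_1^2}\Bigg).$$
*By (2), the same bound holds for its regret.*

The proof is in Appendix A. It uses two properties of RM⁺. First, $M_j^t$ grows only as much as the update improves the strategy against the current utility, and improvements against a fixed utility telescope. Second, the squared movements of the strategy have a bounded sum while $M_j^t$ stays within a factor of two. This agrees with the adversarial example of [7], where the iterates keep moving because the losses, and hence $M_j^t$, grow geometrically.

## 4 Fast Convergence of CFR⁺ without Stabilization

Fix an equilibrium $(x^*,y^*)$ and write $u_1^*=u_1(y^*)$ and $u_2^*=u_2(x^*)$. The *margin* of a type $\theta$ of player $i$ is $\gamma(\theta)=\gamma(u_i^*(\theta))$.

**Definition 4.1.** Let $\kappa\ge1$ and $\rho\ge0$. Player $i$ has a *$(\kappa,\rho)$-margin* if $\mu_i\{\gamma\le s\}\le\kappa s+\rho$ for all $s\ge0$.

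Every game satisfies this with $\rho=1$. One may think of $\rho$ as the mass of indifferent types and of $\kappa$ as the density of nearly indifferent ones.

**Constant Regret.** Let $C_0=2n(9d)^D$, which does not depend on the number of types.

**Theorem 4.2.** *Suppose both players have a $(\kappa,\rho)$-margin, and let $\alpha\in\{0,1\}$. For every $T$, each player's regret under CFR⁺ is at most $6C_0^2\kappa+2C_0\rho\sqrt T$. For nonnegative nondecreasing weights,*
$$\operatorname{gap}(\bar x^T,\bar y^T)\le\frac{w_T}{\sum_{t\le T}w_t}\Big(6C_0^2\kappa+2C_0\rho\sqrt T\Big).$$
*If $\rho=0$, then also $\sum_{t=1}^\infty\operatorname{gap}(x^{t+\alpha},y^t)\le30C_0^2\kappa^3$.*

The argument (Appendix B) is a feedback loop. In a zero-sum game, the regrets bound the total loss against the equilibrium strategies. By the margin, this loss bounds the variance of the utilities. By Theorem 3.1, the regrets are at most of the order of the square root of that variance.

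The gap bound has order $\kappa/T+\rho/\sqrt T$, so the slow term dominates only after about $(\kappa/\rho)^2$ rounds. The theorem also gives regret $o(\sqrt T)$ whenever almost every type has a positive margin, because then every $\rho>0$ is admissible for some $\kappa$.

**One-Sided Margins.** In classical poker models, one player is indifferent on a whole range of hands. Alternation lets us handle this case.

**Theorem 4.3.** *Let $\alpha=1$. Suppose one player has a $(\kappa,\rho)$-margin and all of that player's decision points have parent $\varnothing$. Then the first two bounds of Theorem 4.2 hold with $C_0$ replaced by $5\sqrt d\,C_0$. Nothing is assumed about the other player's margin.*

In *von Neumann's poker* [9], the hands are independent and uniform on $[0,1]$, and each player antes $1$. Player 1 checks to a showdown or bets $B>0$. After a bet, player 2 calls or folds.

**Corollary 4.4.** *In von Neumann's poker, alternating CFR⁺ has bounded regret. Its gap is $O(1/T)$ under uniform, linear or quadratic averaging.*

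**The Last Iterate.** For the sharp rate, we need most nearly indifferent types to avoid the unstable region near $R_j=0$ identified in [7]. Let $\mu=\mu_1+\mu_2$ on the disjoint union of the type spaces. Let $\mathcal B(t_0,s_0)$ be the set of types that have a decision point $j$ such that $M_j^{t_0}<s_0$ and $b_j^t$ is not constant over $t\ge t_0$.

**Definition 4.5.** The run of CFR⁺ is *nondegenerate* if for every $\beta>0$ there are $t_0$ and $s_0,s_1>0$ such that $\mu\big(\mathcal B(t_0,s_0)\cap\{\gamma\le s\}\big)\le\beta s$ for all $0\le s\le s_1$.

The norms $M_j^t$ never decrease, and $M_j^2\ge\operatorname{osc}(v_j^1)/d$. It therefore suffices that few of the types that are nearly indifferent at equilibrium are also nearly indifferent in the first round. Section 5 verifies the definition for all perturbed games.

**Theorem 4.6.** *Suppose both players have a $(\kappa,0)$-margin and the run is nondegenerate. For $\alpha\in\{0,1\}$, CFR⁺ satisfies*
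$$\operatorname{gap}(x^t,y^t)=O(1/t^2).$$
*With weights $w_t=t^\nu$,*
$$\operatorname{gap}(\bar x^T,\bar y^T)=\begin{cases}O(T^{-1-\nu})&0\le\nu<1,\\ O(T^{-2}\log T)&\nu=1,\\ O(T^{-2})&\nu>1.\end{cases}$$
*The constants depend on the game.*

Informally, the types that still play badly at time $t$ are those with margin $O(1/t)$. They have mass $O(1/t)$, and each loses $O(1/t)$. The proof in Appendix C shows that the interaction between types does not disturb this picture. The rates cannot be improved (Appendix D).

**Proposition 4.7.** *There is a game satisfying the hypotheses of Theorem 4.6 in which, for $\alpha\in\{0,1\}$, each of its bounds is attained up to a constant factor. In this game, every convex combination of the first $T$ iterates has gap $\Omega(1/T^2)$.*

## 5 Games with Private Shocks

**Zero-Sum Games.** Take any finite two-player zero-sum game with perfect recall. In its *perturbation*, a player's type is a vector $\xi$ with one coordinate for each of the player's nonempty sequences. The coordinates are independent, have bounded support, and have densities at most $\phi$ after payoffs are scaled as in Section 2. When type $\xi$ plays $q$, it receives an extra $\langle\xi,q\rangle$ from the opponent.

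For one-shot games this is Harsanyi's model [11]. For sequential games it perturbs the value of each plan, whether or not the opponent lets play reach the decision points involved. The support of the shocks may be arbitrarily small.

**Theorem 5.1.** *In every perturbed zero-sum game and at every equilibrium, both players have a $(\max\{1,nd^2\phi\},0)$-margin and the run of CFR⁺ is nondegenerate. Hence CFR⁺, with or without alternation, has bounded regret and last-iterate gap $O(1/t^2)$. Its gap is $O(\log T/T^2)$ with linear averaging and $O(1/T^2)$ with quadratic averaging.*

A continuum of types is not needed for a long fast phase.

**Corollary 5.2.** *Replace each player's shock distribution by the uniform distribution on $N\ge2$ independent samples from it. With probability at least $1-1/N$, in the resulting finite game and for all $T$, the uniformly, linearly or quadratically averaged strategies of CFR⁺ have gap*
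$$O\Big(\frac1T+\frac{\log N}{N\sqrt T}\Big).$$
*The constant depends only on the original game and the shock distributions.*

Both statements are proved in Appendix E.

**General-Sum Games.** Without the zero-sum feedback loop, we can still analyze vanilla CFR. Here the shock plays a role similar to the perturbation in follow-the-perturbed-leader [15]. The proof is in Appendix F.

**Theorem 5.3.** *Fix any vectors $c^1,\dots,c^T$. Let $\xi$ have independent coordinates with densities at most $\phi$, and suppose $\|c^t+\xi\|_1\le1$ for all $t$. The expected regret of vanilla CFR on the utilities $c^t+\xi$ is at most*
$$n\big(\sqrt{2d}+2d^3\phi\,(1+\ln T)^2\big).$$

Consider any finite multiplayer game with perfect recall in which each player receives such a private shock. In self-play, type $\xi$ observes $c^t+\xi$. The vector $c^t$ is an average over the other players' types, so it does not depend on $\xi$. Every player therefore has regret $O(\log^2T)$. With simultaneous updates, the uniform distribution over the rounds is an $O(\log^2T/T)$-approximate coarse correlated equilibrium.

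## 6 Conclusion

Diffuse private information supplies the stability that RM⁺ lacks. Under a margin condition, unmodified CFR⁺ has constant regret. In every perturbed zero-sum game its last iterate converges at rate $1/t^2$, which is the exact worst-case rate under our hypotheses.

The results have limits. The margin condition is uninformative when both players have many exactly indifferent types, which includes types with a decision point that the opponent never lets them reach. We do not claim that it holds with a small $\rho$ in Texas hold'em. The constant $C_0$ is exponential in the depth, and the constant in Theorem 4.6 is not explicit. Since $\kappa$ grows as the shocks shrink, perturbing a game does not improve the worst-case rate for the original game. Future directions include unreached decision points, and the predictive and discounted variants, whose regret norms are not monotone.

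## A Proof of Theorem 3.1

At a decision point $j$, define
$$\delta_j^t=R_j^{t+1}-R_j^t,\qquad m_j^t=\|b_j^{t+1}-b_j^t\|_1,\qquad I_j^t=\langle b_j^{t+1}-b_j^t,v_j^t\rangle=\langle b_j^{t+1},r_j^t\rangle .$$
We omit $j$ in the first two lemmas.

**Lemma A.1.** *In every round:*

*(a) $\|\delta^t\|_2^2\le\langle\delta^t,r^t\rangle\le(M^{t+1})^2-(M^t)^2$. In particular, $M^t$ is nondecreasing.*

*(b) $(M^{t+1}-M^t)/\sqrt d\le I^t\le2(M^{t+1}-M^t)$.*

*(c) $\|R^{t+1}\|_1(b^{t+1}-b^t)=\delta^t-\langle\mathbf 1,\delta^t\rangle b^t$. Hence $m^t\le2\sqrt d\,\|\delta^t\|_2/M^{t+1}$ if $M^{t+1}>0$. If $M^{t+1}=0$, then $m^t=0$.*

*Proof.* We have $\delta^t(a)=\max\{r^t(a),-R^t(a)\}$. Therefore $\delta^t(a)r^t(a)\ge\delta^t(a)^2$, and $\delta^t(a)=r^t(a)$ whenever $R^{t+1}(a)>0$. Since $\langle R^t,r^t\rangle=0$,
$$Z:=\langle\delta^t,r^t\rangle=\langle R^{t+1},r^t\rangle=\langle R^{t+1},\delta^t\rangle=\tfrac12\big((M^{t+1})^2-(M^t)^2+\|\delta^t\|_2^2\big).$$
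Together with $Z\ge\|\delta^t\|_2^2$, this gives (a).

If $M^{t+1}=0$, then $M^t=0$, both strategies are uniform, and (b) and (c) are trivial. Otherwise $I^t=Z/\|R^{t+1}\|_1$. By Cauchy–Schwarz and (a),
$$M^{t+1}(M^{t+1}-M^t)\le Z\le2M^{t+1}(M^{t+1}-M^t).$$
Now (b) follows from $M^{t+1}\le\|R^{t+1}\|_1\le\sqrt d\,M^{t+1}$. For (c), substitute $R^t=\|R^t\|_1b^t$ into $R^{t+1}=R^t+\delta^t$. ∎

**Lemma A.2.** *For every vector $v$,*
$$M^{T+1}\le2\sqrt d\operatorname{osc}(v)+8d\Big(\sum_{t\le T}\|v^t-v\|_\infty^2\Big)^{1/2}.$$

*Proof.* Assume $M:=M^{T+1}>0$, and let $\tau$ be the first round with $M^{\tau+1}>M/2$. By Lemma A.1(a) and (c), $\sum_{t=\tau}^T(m^t)^2\le16d$. By Lemma A.1(b),
$$\frac M{2\sqrt d}\le\sum_{t=\tau}^TI^t\le\langle b^{T+1}-b^\tau,v\rangle+\sum_{t=\tau}^Tm^t\|v^t-v\|_\infty .$$
The first term is at most $\operatorname{osc}(v)$. Apply Cauchy–Schwarz to the second. ∎

Now fix $u$, with optimal values $v_j^*$. Define the local error and the local loss by
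$$e_j^t=\|v_j^t-v_j^*\|_\infty,\qquad h_j^t=\langle b_j^t,\Delta_j\rangle .$$

**Lemma A.3.** *We have*
$$e_j^t\le\|u^t-u\|_1+\sum_{k\succ j}\|\delta_k^t\|_2\qquad\text{and}\qquad e_j^t\le\|u^t-u\|_1+\sum_{k\succ j}h_k^t .$$

*Proof.* We have $\langle b_k^t,v_k^t\rangle=\max v_k^t-\max r_k^t$ and $0\le\max r_k^t\le\|\delta_k^t\|_2$. Hence $|\langle b_k^t,v_k^t\rangle-\max v_k^*|\le e_k^t+\|\delta_k^t\|_2$. Since $\langle b_k^t,v_k^*\rangle=\max v_k^*-h_k^t$, the same quantity is also at most $e_k^t+h_k^t$. Insert either bound into the recursions for $v_j^t$ and $v_j^*$, and induct from the leaves. Each coordinate of $u^t-u$ is counted at most once. ∎

*Proof of Theorem 3.1.* Let $Y$ be the expression in parentheses in the theorem, and write $M_j=M_j^{T+1}$. Lemma A.1(a) gives $\sum_{t\le T}\|\delta_k^t\|_2^2\le M_k^2$. By Lemma A.2 with $v=v_j^*$, Lemma A.3 and Minkowski's inequality,
$$M_j\le8d\Big(Y+\sum_{k\succ j}M_k\Big),\qquad\text{so}\qquad M_j+\sum_{k\succ j}M_k\le8dY+9d\sum_{k\succ j}M_k .$$
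By induction, the sum of the $M_k$ over a subtree with $n'$ decision points and depth $D'$ is at most $n'(9d)^{D'}Y$. Sum over the roots. ∎

## B Proofs of Theorems 4.2 and 4.3 and Corollary 4.4

From now on, the reference vector $u$ of each type is its equilibrium utility vector. Let $\mathbb E_i$ denote integration against $\mu_i$. The losses against the equilibrium strategies are
$$\ell_1(x)=U(x^*,y^*)-U(x,y^*)\ge0,\qquad \ell_2(y)=U(x^*,y)-U(x^*,y^*)\ge0 .$$

If player $i$ has a $(\kappa,\rho)$-margin, then every measurable $f:\Theta_i\to[0,1]$ satisfies
$$\mathbb E_if\le\rho+2\sqrt{\kappa\,\mathbb E_i[\gamma f]}.\tag{3}$$
Indeed, $\mathbb E_if\le\rho+\kappa s+\mathbb E_i[\gamma f]/s$ for every $s>0$.

**Lemma B.1.** *If player 1 has a $(\kappa,\rho)$-margin, then $\mathbb E_1\|x-x^*\|_\infty\le\rho+2\sqrt{\kappa\ell_1(x)}$, and likewise for player 2. If both players have a $(\kappa,0)$-margin, then $\operatorname{gap}(x,y)\le5\kappa^2(\ell_1(x)+\ell_2(y))$.*

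*Proof.* Fix a type, and let $q^*$ be the pure strategy that plays $a_j^*$ everywhere. Its counterfactual regrets are $-\Delta_j$. So (1) gives, for every $q$,
$$\langle q^*-q,u\rangle=\sum_{j,a}q_{ja}\Delta_j(a)\ge\gamma\sum_j\sum_{a\ne a_j^*}q_{ja}\ge\gamma\|q-q^*\|_\infty .\tag{4}$$
For the last step, each coordinate of $|q-q^*|$ is at most the total weight that $q$ gives to non-optimal actions at the decision points on the path to that coordinate.

For almost every $\theta$, the strategy $x^*(\theta)$ is a best response, so it equals $q^*$ if $\gamma>0$. Therefore $\langle x^*(\theta)-q,u_1^*(\theta)\rangle\ge\gamma\|q-x^*(\theta)\|_\infty$ for all $q$. The first claim follows from (3).

For the second claim, let $\varepsilon=\mathbb E_2\|y-y^*\|_\infty$. The scaling of $K$ gives $\|u_1(y)(\theta)-u_1^*(\theta)\|_1\le\varepsilon$. Hence
$$\langle q-x^*(\theta),u_1(y)(\theta)\rangle\le(\varepsilon-\gamma)\|q-x^*(\theta)\|_\infty\le\varepsilon\,\mathbb 1\{\gamma\le\varepsilon\}.$$
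Integrating, $\max_{\hat x}U(\hat x,y)-U(x^*,y)\le\kappa\varepsilon^2\le4\kappa^2\ell_2(y)$. Add the symmetric bound and the identity $U(x^*,y)-U(x,y^*)=\ell_1(x)+\ell_2(y)$. ∎

*Proof of Theorem 4.2.* By (1) and Lemma A.1(b),
$$U(x^{t+1},y^t)-U(x^t,y^t)=\mathbb E_1\sum_jx^{t+1}_{\operatorname{par}(j)}I_j^t\ge0 .\tag{5}$$
Let $u_1^t$ and $u_2^t$ be the utility vectors observed in round $t$. For either value of $\alpha$ and all $\hat x,\hat y$, inequality (5) implies
$$U(\hat x,y^t)-U(x^{t+\alpha},\hat y)\le\mathbb E_1\langle\hat x-x^t,u_1^t\rangle+\mathbb E_2\langle\hat y-y^t,u_2^t\rangle .\tag{6}$$
Let $\mathcal M_i=\mathbb E_i\sum_jM_j^{T+1}$ and $\mathcal M=\mathcal M_1+\mathcal M_2$. By (2), each player's regret is at most $\mathcal M$. By (2) and (6), $\operatorname{gap}(\bar x^T,\bar y^T)\le w_T\mathcal M/\sum_tw_t$. It remains to bound $\mathcal M$.

Define
$$\ell^t=\ell_1(x^{t+\alpha})+\ell_2(y^t),\qquad \varepsilon_t=\max\{\mathbb E_1\|x^{t+\alpha}-x^*\|_\infty,\ \mathbb E_2\|y^t-y^*\|_\infty\}.$$
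Taking $(\hat x,\hat y)=(x^*,y^*)$ in (6) gives $\sum_{t\le T}\ell^t\le\mathcal M$. Every type satisfies $\|u\|_1\le1$ and $\|u^t-u\|_1\le\varepsilon_t$. Lemma B.1 gives $\varepsilon_t\le\rho+2\sqrt{\kappa\ell^t}$. Theorem 3.1 therefore yields
$$\mathcal M\le C_0\big(1+\rho\sqrt T+2\sqrt{\kappa\mathcal M}\big).\tag{7}$$
Since $2C_0\sqrt{\kappa\mathcal M}\le\mathcal M/2+2C_0^2\kappa$, we obtain $\mathcal M\le6C_0^2\kappa+2C_0\rho\sqrt T$. The last claim follows from $\sum_{t\le T}\ell^t\le\mathcal M$ and Lemma B.1. ∎

*Proof of Theorem 4.3.* Let $\mathcal I_i=\sum_{t\le T}\mathbb E_i\sum_jq^{t+1}_{\operatorname{par}(j)}I_j^t$, where $q$ is player $i$'s strategy. The terms of $\mathcal I_1$ are given by (5). Under alternation, the terms of $\mathcal I_2$ are $U(x^{t+1},y^t)-U(x^{t+1},y^{t+1})$. Hence
$$|\mathcal I_1-\mathcal I_2|=|U(x^{T+1},y^{T+1})-U(x^1,y^1)|\le2 .$$
Let $i$ be the player with the margin and $i'$ the opponent. For player $i$, every factor $q_{\operatorname{par}(j)}$ equals $1$. Both sides of Lemma A.1(b) now give
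$$\mathcal M_i\le\sqrt d\,\mathcal I_i\le\sqrt d\,(2+\mathcal I_{i'})\le2\sqrt d\,(1+\mathcal M_{i'}).$$
The utilities of $i'$ depend only on the strategy of $i$. So the derivation of (7) bounds $\mathcal M_{i'}$ by the right side of (7), using only the margin of $i$. Thus (7) holds with $5\sqrt d\,C_0$ in place of $C_0$, and we conclude as before. ∎

*Proof of Corollary 4.4.* Let
$$a=\frac B{(B+1)(B+4)},\qquad c=\frac{B(B+3)}{(B+1)(B+4)},\qquad b=\frac{1+c}2 .$$
In the classical equilibrium [9], player 1 bets when $\theta<a$ or $\theta>b$, and player 2 calls when $\omega>c$. Against this calling rule, checking earns $2\theta-1$. Betting earns $c-(1+B)(1-c)$ for $\theta\le c$, and $c+(1+B)(2\theta-1-c)$ for $\theta\ge c$.

The advantage of betting is therefore $2(a-\theta)$ on $[0,c]$ and $2B(\theta-b)$ on $[c,1]$. Before scaling, $\mu_1\{\gamma\le s\}\le(1+1/B)s$. Player 1 moves once, so Theorem 4.3 applies with $\rho=0$. ∎

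## C Proof of Theorem 4.6

Write $\mathbb E=\mathbb E_1+\mathbb E_2$, and discard the null set of types with $\gamma=0$. The proof of Theorem 4.2 gives
$$\sum_t\ell^t<\infty,\qquad\varepsilon_t^2\le4\kappa\ell^t .\tag{8}$$
In particular $\varepsilon_t\to0$. By Theorem 3.1, all the norms $M_j^t$ are at most one constant $\bar M$, uniformly over types.

**Notation.** Let $p_j^t=1-b_j^t(a_j^*)$. Then $\gamma p_j^t\le h_j^t\le p_j^t$ and $m_j^t\le2(p_j^t+p_j^{t+1})$. Put
$$P^t=\sum_jp_j^t,\qquad h^t=\sum_jh_j^t,\qquad H^t=\mathbb Eh^t .$$
The identity in (4) gives $\ell_1(x^t)+\ell_2(y^t)\le H^t$, and hence $\ell^t\le H^t+H^{t+1}$.

Fix a starting round $T$. Below, sums and suprema over $t$ run over $t\ge T$. Define
$$G_j=\lim_tM_j^t-M_j^T,\qquad\bar h_j=\sup_th_j^t,\qquad\bar\varepsilon=\sup_t\varepsilon_t,\qquad L_T=\sum_t\ell^t .$$
The letter $C$ denotes constants that depend on the game and the run, but not on $T$, the type, or the parameter $\beta$ chosen later. Constants $C_\beta$ may also depend on $\beta$.

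**Three basic inequalities.** First, the definitions give
$$|r_j^t(a)-h_j^t+\Delta_j(a)|\le2e_j^t\quad\text{for all }a,\qquad|r_j^t(a_j^*)-h_j^t|\le2p_j^te_j^t .\tag{9}$$
Second, $M_j^T-R_j^T(a_j^*)\le\|R_j^T\|_1p_j^T$. So for all $T'\ge T$,
$$\sum_{t=T}^{T'}r_j^t(a_j^*)\le R_j^{T'+1}(a_j^*)-R_j^T(a_j^*)\le G_j+\sqrt d\,\bar Mp_j^T .\tag{10}$$
Third, $I_j^t\le h_j^t-h_j^{t+1}+m_j^te_j^t$. Summing and using Lemma A.1(b),
$$\frac{M_j^{T'}-M_j^T}{\sqrt d}+h_j^{T'}\le h_j^T+\sum_{t=T}^{T'-1}m_j^te_j^t .\tag{11}$$

The next two lemmas hold for every type.

**Lemma C.1.** *There is a constant $\lambda\ge12d$ such that, with $W=P^T+\sum_t\varepsilon_t\mathbb 1\{\gamma\le\lambda\varepsilon_t\}$,*
$$\sum_j\Big(G_j+\sum_th_j^t+\sum_t\|\delta_j^t\|_1\Big)\le CW .$$

*Proof.* Combining (9), (10) and (11),
$$G_j+\sum_th_j^t\le C_1\Big(p_j^T+\sum_t(p_j^t+p_j^{t+1})e_j^t\Big),$$
where $C_1$ depends only on $d$ and $\bar M$. For $t'\in\{t,t+1\}$, Lemma A.3 and $\gamma p_j^{t'}\le h_j^{t'}$ give
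$$p_j^{t'}e_j^t\le h_j^{t'}/\lambda+\varepsilon_t\mathbb 1\{\gamma\le\lambda\varepsilon_t\}+\sum_{k\succ j}h_k^t .\tag{12}$$
Take $\lambda=\max\{12d,4C_1\}$ and absorb the terms $h_j/\lambda$ into the left side. This leaves
$$G_j+\sum_th_j^t\le C\Big(W+\sum_{k\succ j}\sum_th_k^t\Big).$$
Induction from the leaves bounds the first two terms of the lemma.

The absorption requires the series to converge. Note that $W<\infty$, because $\gamma>0$ and $\varepsilon_t\to0$. The same computation with truncated sums has one extra boundary term $h_j^{T'+1}\le1$, so it shows inductively that the partial sums are bounded.

It remains to bound the third term. For $a\ne a_j^*$, (9) and Lemma A.3 give
$$[\delta_j^t(a)]^+=[r_j^t(a)]^+\le[h_j^t+2e_j^t-\gamma]^+\le2h^t+2\varepsilon_t\mathbb 1\{\gamma\le2\varepsilon_t\}.$$
Since $R_j^t(a)\ge0$, we have $\sum_t|\delta_j^t(a)|\le R_j^T(a)+2\sum_t[\delta_j^t(a)]^+$. Also $R_j^T(a)\le\sqrt d\,\bar Mp_j^T$, so this sum is at most $CW$. Finally, $|\delta_j^t(a_j^*)|\le|r_j^t(a_j^*)|\le h_j^t+2p_j^te_j^t$, which sums to at most $CW$ by (12). ∎

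**Lemma C.2.** *We have $\sum_j\bar h_j\le C\big(h^T+\bar\varepsilon\,\mathbb 1\{\gamma\le\lambda\bar\varepsilon\}\big)$.*

*Proof.* We claim that if $h_j^{t+1}>h_j^t$, then both $h_j^{t+1}$ and $\gamma$ are at most $6d\,e_j^t$. Drop the indices $j,t$, and let $r^*=h\mathbf 1-\Delta$. By Lemma A.1(c),
$$\langle\delta,r^*\rangle=\|R_j^{t+1}\|_1(h_j^t-h_j^{t+1})<0 .$$
By (9) and Lemma A.1(a), $\langle\delta,r^*\rangle\ge\|\delta\|_2^2-2e\|\delta\|_1$. Hence $\|\delta\|_2\le2\sqrt d\,e$. Since $h-2e\le r(a^*)\le\|\delta\|_2$, it follows that $h\le(2+2\sqrt d)e$. Moreover $I\ge0$ gives $h_j^{t+1}\le h+2e\le6de$.

Next suppose that $\gamma>h+2e$. Then $r(a)<0$ and $r^*(a)<0$ for all $a\ne a^*$. As $\langle b,r\rangle=0$, we have $r(a^*)\ge0$, and also $r^*(a^*)=h\ge0$. Each coordinate of $\delta$ is zero or has the sign of the same coordinate of $r$. So $\langle\delta,r^*\rangle\ge0$, a contradiction. Thus $\gamma\le h+2e\le6de$, which proves the claim.

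Let $\bar e_j=\bar\varepsilon+\sum_{k\succ j}\bar h_k$, which bounds $e_j^t$ by Lemma A.3. Apply the claim, and distinguish which of the two summands of $\bar e_j$ is larger:
$$\bar h_j\le h_j^T+6d\,\bar e_j\mathbb 1\{\gamma\le6d\bar e_j\}\le h_j^T+12d\Big(\sum_{k\succ j}\bar h_k+\bar\varepsilon\,\mathbb 1\{\gamma\le12d\bar\varepsilon\}\Big).$$
Induct from the leaves. ∎

Given $\beta>0$, take $t_0,s_0,s_1$ from Definition 4.5 and let $\mathcal B=\mathcal B(t_0,s_0)$. Assume from now on that $T\ge t_0$ and $\lambda\bar\varepsilon\le s_1$. Outside $\mathcal B$ we gain a factor $\bar\varepsilon$.

**Lemma C.3.** *Every type outside $\mathcal B$ satisfies $\sum_j(G_j+\bar h_j)\le C_\beta(h^T+\bar\varepsilon W)$.*

*Proof.* At each $j$, either $M_j^t\ge s_0$ for all $t\ge T$, or $m_j^t=0$ for all $t\ge T$. In both cases $m_j^t\le2\sqrt d\,\|\delta_j^t\|_2/s_0$. Lemma A.1(a) gives $\sum_t\|\delta_k^t\|_2^2\le2\bar MG_k$ for every $k$. By the first bound of Lemma A.3, Lemma C.1 and Cauchy–Schwarz,
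$$\sum_tm_j^te_j^t\le C_\beta\Big(\bar\varepsilon W+\sum_{k\succ j}\sqrt{G_jG_k}\Big).$$
By (11), $G_j+\bar h_j\le C(h_j^T+\sum_tm_j^te_j^t)$. Use the arithmetic–geometric mean inequality to absorb $G_j$, and induct from the leaves. ∎

*Proof of Theorem 4.6.* The margin, nondegeneracy and (8) give
$$\mathbb EW\le\mathbb EP^T+CL_T,\qquad\mathbb E[\mathbb 1_{\mathcal B}W]\le\mathbb EP^T+C\beta L_T .\tag{13}$$
Applying (3) to $P^T/n$ gives $\mathbb EP^T\le C\sqrt{H^T}$.

*Step 1: the remaining loss is $O(1/T)$.* Apply (6) at the equilibrium, and then (1) and (10). This gives $L_T\le\mathbb E\sum_jG_j+C\,\mathbb EP^T$. Bound $\sum_jG_j$ by Lemma C.1 on $\mathcal B$ and by Lemma C.3 outside $\mathcal B$. With (13) and $h^T\le P^T$, we obtain
$$L_T\le C_\beta\,\mathbb EP^T+(C\beta+C_\beta\bar\varepsilon)L_T .$$
Choose $\beta$ small, and then $T$ so large that the last coefficient is at most $1/2$. Since $L_T$ is finite, $L_T\le C_\beta\mathbb EP^T$. By (13),
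$$\mathbb EW\le C_\beta\sqrt{H^T}.\tag{14}$$
Let $S_T=\sum_tH^t$. Lemma C.1 and (14) show that $S_T$ is finite and that $S_T^2\le C_\beta(S_T-S_{T+1})$ for all large $T$. Either $S_T$ is eventually zero, or $1/S_{T+1}-1/S_T\ge1/C_\beta$ for all large $T$. In both cases $S_T=O(1/T)$.

*Step 2: the loss is almost monotone.* Let $\bar H=\sup_tH^t$. By (8), $\bar\varepsilon^2\le8\kappa\bar H$. Bound $\sum_j\bar h_j$ by Lemma C.2 on $\mathcal B$ and by Lemma C.3 outside $\mathcal B$. With (14),
$$\bar H\le C_\beta H^T+C\beta\bar\varepsilon^2+C_\beta\bar\varepsilon\,\mathbb EW\le C_\beta H^T+C\beta\bar H+C_\beta\sqrt{\bar HH^T}.$$
We fix $\beta$ small enough for Step 1 and for $C\beta\le1/2$ here. Then $\bar H\le C_\beta H^T$. In other words, $H^t\le C_\beta H^T$ for all large $T$ and all $t\ge T$.

*Step 3: conclusion.* For large $t$, sum the last inequality over $\lceil t/2\rceil\le T\le t$:
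$$\frac t2H^t\le C_\beta S_{\lceil t/2\rceil}=O(1/t).$$
Thus $H^t=O(1/t^2)$. By Lemma B.1, both $\operatorname{gap}(x^t,y^t)$ and $\operatorname{gap}(x^{t+\alpha},y^t)$ are $O(1/t^2)$. The gap is convex, so
$$\operatorname{gap}(\bar x^T,\bar y^T)=O\Big(T^{-1-\nu}\sum_{t=1}^Tt^{\nu-2}\Big),$$
which gives the three stated rates. ∎

## D Proof of Proposition 4.7

Each player has one decision point with two actions. Player 1 has a type $z$ uniform on $[-1,1]$, and player 2 has a single type. Let $x(z)$ and $y$ be the probabilities of action 1. Before scaling, the payoff is
$$U(x,y)=\mathbb E[z\,x(z)]+y\,\big(4\,\mathbb E[x(z)]+1\big).$$
For player 2, action 2 is always better by at least $1$. So $y^1=1/2$ and $y^t=y^*=0$ for $t\ge2$. Player 1's margin is $|z|$, and both players have a $(1,0)$-margin.

In round 1, player 1's advantage for action 1 is $z+2$, so $R^2=((z+2)/2,\,0)$. Every type of either player has $M^2\ge1/2$, so the run is nondegenerate.

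From round 2 on, each coordinate of $R^t$ changes by at most $|z|$ per round. Consider a type with $-1/(4t)\le z<0$. For $t\ge2$ it has $R^t(1)\ge1/4\ge R^t(2)$, so $x^t(z)\ge1/2$. This also holds for $t=1$. Therefore
$$\ell_1(x^t)\ge\int_0^{1/(4t)}\frac s2\cdot\frac{ds}2=\frac1{128t^2}.$$
We have $\operatorname{gap}(x,y)\ge\ell_1(x)$, and $\ell_1$ is affine. Averaging this lower bound with the given weights proves all the claims. ∎

## E Proofs of Theorem 5.1 and Corollary 5.2

Against any strategy of the opponent, type $\xi$ has utility vector $c+\xi$, where $c$ does not depend on $\xi$.

*Proof of Theorem 5.1.* **Margin.** For distinct $a,a'\in A_j$, the difference $v_j^*(a)-v_j^*(a')$ equals $\xi_{ja}-\xi_{ja'}$ plus a function of the shocks strictly below $j$. It therefore lies in $[-s,s]$ with probability at most $2\phi s$. A union bound over $j$ and the pairs of actions gives $\mu_i\{\gamma\le s\}\le nd^2\phi s$.

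**Nondegeneracy.** If $\gamma\le s$, then $|g(\xi)|\le s$ for some $g$ in a finite family of affine functions. Each $g$ is the difference between the equilibrium values of two pure plans that start with different actions at some decision point $k$.

Suppose a type lies in $\mathcal B(t_0,s_0)$ because of the decision point $j$, where $t_0\ge2$. Then $\operatorname{osc}(v_j^1)\le dM_j^2<ds_0$. So $|f(\xi)|<ds_0$ for every function $f=v_j^1(a)-v_j^1(a')$. Each such $f$ is affine, because the first-round strategy is uniform.

Fix $j$ and $g$. The shocks have a bounded joint density and bounded support. If some $f$ has a linear part independent of that of $g$, it follows that
$$\Pr\big(|f|<ds_0,\ |g|\le s\big)\le Cs_0s .$$
Such an $f$ exists in each of the following cases.

- *$j\ne k$.* One of the two points is not below the other. Its shocks appear in exactly one of $f$ and $g$.
- *$j=k$ and $|A_j|\ge3$.* Choose $f$ to involve an action at $j$ that $g$ does not involve.
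- *$j=k$, $|A_j|=2$, and $j$ has a child.* At that child, $f$ gives equal nonzero coefficients to all actions, whereas $g$ gives a nonzero coefficient to exactly one.

In the remaining case, $j=k$ has two actions $a,a'$ and no children. Put $z=v_j^*(a)-v_j^*(a')$, so that $|g|=|z|$. Then $v_j^t(a)-v_j^t(a')=z+\zeta_t$, where $\zeta_t$ does not depend on the type. We show that for large $t_0$ and small $s_0$, no type with small $|z|>0$ lies in $\mathcal B(t_0,s_0)$ because of $j$.

If $\zeta_1\ne0$, then $M_j^2=|z+\zeta_1|/2\ge|\zeta_1|/4$ whenever $|z|\le|\zeta_1|/2$.

If $\zeta_1=0$ and $z>0$, the type plays $a$ with probability one in round 2. It keeps doing so as long as $\zeta_t\ge0$. If this holds forever, its strategy is constant from round 2 on. Otherwise, let $t$ be the first round with $\zeta_t<0$. For $z\le|\zeta_t|/2$ we have $M_j^{t+1}\ge r_j^t(a')\ge|\zeta_t|/2$. The case $z<0$ is symmetric.

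There are finitely many pairs $(j,g)$. So for one large $t_0$ and all sufficiently small $s_0$ and $s$,
$$\mu\big(\mathcal B(t_0,s_0)\cap\{\gamma\le s\}\big)\le Cs_0s .$$
Taking $s_0\le\beta/C$ proves nondegeneracy. The rates follow from Theorems 4.2 and 4.6. ∎

*Proof of Corollary 5.2.* The linear parts of the functions $g$ above form a finite family that does not depend on the equilibrium. Evaluated at a random $\xi$, each has bounded range and density at most $\phi$. Cut each range into intervals of length $(\ln N)/N$. By Chernoff and union bounds, with probability at least $1-1/N$, every one of these intervals contains $O(\ln N)$ samples.

On this event, any interval of length $2s$ contains an $O(s+(\ln N)/N)$ fraction of the samples. So at any equilibrium of the finite game, both players have a $(\kappa,\rho)$-margin with $\kappa=O(1)$ and $\rho=O((\ln N)/N)$. Apply Theorem 4.2. ∎

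## F Proof of Theorem 5.3

Fix a decision point $j$ and condition on the shocks strictly below it. The learners below $j$ do not see the shocks $\xi_j=(\xi_{ja})_a$. So $v_j^t=\tilde v^t+\xi_j$ for a fixed sequence $\tilde v^t$.

Drop the index $j$, and now let $M^t=\|[R^t]^+\|_2$. We have $\langle[R^t]^+,r^t\rangle=0$ and $\|r^t\|_\infty\le1$. Therefore $(M^{t+1})^2\le(M^t)^2+d$, and $M^{T+1}\le\sqrt{dT}$.

Fix $m\ge\sqrt{2d}$. Let $Z$ count the rounds $t\in\{2,\dots,T\}$ in which some two coordinates of $R^t$ differ by at most $2m$. The difference $R^t(a)-R^t(a')$ equals $(t-1)(\xi_{ja}-\xi_{ja'})$ plus a constant. Hence
$$\mathbb EZ\le\binom d2\sum_{t=2}^T\frac{4m\phi}{t-1}\le2d^2\phi\,m\,(1+\ln T).$$

Consider a round with $0<M^t<m$ that is not counted by $Z$. Exactly one coordinate of $R^t$ exceeds $-1$, since two such coordinates would differ by at most $m+1\le2m$. That action is played with probability one and has zero instantaneous regret. The other coordinates stay nonpositive, so $M^{t+1}=M^t$.

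Now suppose $M^{T+1}\ge m$. Consider the first time at which $M^t\ge m$, and the last earlier time at which $M^t=0$. Between them, $(M^t)^2$ increases by at most $d$ in the initial round, by at most $d$ in each counted round, and not at all otherwise. Thus $m^2\le d(1+Z)$, which gives $Z\ge m^2/(2d)$. By Markov's inequality,
$$\Pr(M^{T+1}\ge m)\le\frac{4d^3\phi\,(1+\ln T)}m .$$
Integrating over $\sqrt{2d}\le m\le\sqrt{dT}$ gives $\mathbb EM^{T+1}\le\sqrt{2d}+2d^3\phi(1+\ln T)^2$. By (1), the regret is at most the sum of $M_j^{T+1}$ over the decision points. ∎
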